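# A short proof of the limit theorems for near-integrated GARCH sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkes, Horváth and Kokoszka found the finite-dimensional limits of the volatility and returns of a GARCH(1,1) sequence when $\alpha+\beta$ tends to 1 from below, equals 1, or tends to 1 from above. We prove all six of their theorems by one short argument, under weaker hypotheses. A second-moment inequality reduces the volatility to an explicit weighted sum of i.i.d. variables. The only limit theorem needed is Lindeberg's.

## 1. The theorem

Let $\varepsilon_0,\varepsilon_1,\dots$ be i.i.d., not necessarily centered, with

$$E\varepsilon_0^2=1,\qquad 0<v:=E(\varepsilon_0^2-1)^2<\infty .$$

Fix $\omega>0$ and an initial value $\sigma_0$, which may be any finite random variable. For parameters $\alpha=\alpha_n>0$ and $\beta=\beta_n\ge0$, define $\sigma_k>0$ for $k\geq 1$, and $y_k$, by

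$$y_k=\sigma_k\varepsilon_k,\qquad \sigma_{k+1}^2=\omega+\alpha y_k^2+\beta\sigma_k^2\qquad(k\ge0).$$

All limits are taken as $n\to\infty$. Put

$$\gamma=\alpha+\beta-1,\qquad a=\alpha\sqrt v,\qquad c_k=\sum_{j=0}^{k-1}e^{j\gamma}.$$

There are three regimes. In each, $g_k$ will be the size of $\sigma_k^2/\omega$ and $b_k$ the size of its fluctuations.

| Case | Hypotheses | $g_k$ | $b_k$ | $K(s,t)$ |
|---|---|---|---|---|
| $(-)$ | $n\gamma\to-\infty$, $\ \lvert\gamma\rvert^{3/2}/\alpha\to0$ | $1/\lvert\gamma\rvert$ | $a\,(2\lvert\gamma\rvert^3)^{-1/2}$ | $\mathbf 1_{\{s=t\}}$ |
| $(0)$ | $\gamma=0$, $\ n^{3/2}\alpha\to\infty$ | $k$ | $a\,n^{3/2}$ | $\frac13\min(s,t)^3$ |
| $(+)$ | $n\gamma\to+\infty$, $\ \sqrt n\,\gamma^2/\alpha\to0$ | $e^{k\gamma}/\gamma$ | $a\sqrt n\,e^{k\gamma}/\gamma$ | $\min(s,t)$ |

**Theorem.** *Suppose that $\sqrt n\,\alpha\to0$ and that one of the three cases holds. Fix $0<t_1<\dots<t_N\le1$ and let $k_i=\lfloor nt_i\rfloor$. Then*

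$$\left(\frac{\sigma_{k_i}^2/\omega-c_{k_i}}{b_{k_i}}\right)_{i\le N}\ \xrightarrow{d}\ \mathcal N\Big(0,\big(K(t_i,t_j)\big)_{i,j\le N}\Big),\tag{1}$$

$$\left(\frac{y_{k_i}}{\sqrt{\omega g_{k_i}}}\right)_{i\le N}\ \xrightarrow{d}\ (\varepsilon_1,\dots,\varepsilon_N).\tag{2}$$

*In (1), the centering $c_k$ may be replaced by $c_k-1$.*

## 2. Previous work and what is new

### The known result

Statement (1) is Theorems 2.1, 2.3 and 2.5 of Berkes, Horváth and Kokoszka [1]. Statement (2) is their Theorems 2.2, 2.4 and 2.6. They assume $n\alpha\to\infty$ throughout, together with the following.

- For $\gamma<0$: $n|\gamma|\to\infty$, $|\gamma|^{3/2}/\alpha\to0$, $\sqrt n\,\gamma\to0$, $\sqrt n\,\alpha\log\log n\to0$, and $E|\varepsilon_0|^{p}<\infty$ for some $p>4$.
- For $\gamma=0$: $\sqrt n\,\alpha\to0$ and $E|\varepsilon_0|^{p}<\infty$ for some $p>4$.
- For $\gamma>0$: $n\gamma\to\infty$, $\gamma=O(\alpha)$ and $\sqrt n\,\alpha\log\log n\to0$.

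Each list implies our hypotheses. For the third, note that $\gamma=O(\alpha)$ gives $\sqrt n\,\gamma^2/\alpha=O(\sqrt n\,\alpha)$.

Two normalizations in [1] need comment. The factor in Theorem 2.1 is to be read as $(2|\gamma|^3)^{1/2}$, as in Lemma 4.3 there. Theorem 2.5 has a misprint: it divides by $\lfloor nt\rfloor^{1/2}$ and states that the limit is a Wiener process $W(t)$. With that divisor the limit is $W(t)/\sqrt t$, which is also what the proof in [1] gives. We use the equivalent form with divisor $n^{1/2}$ and limit $W(t)$.

### The known proofs

The proof in [1, Sections 3–6] is the simplest complete one I know. It writes $\sigma_k^2$ as a sum of random products and takes logarithms. Taylor expansions of the logarithm and the exponential then give an additive representation with three families of remainders, which are estimated separately in each regime. The argument takes one proposition and fifteen lemmas. It uses the strong law, the law of the iterated logarithm, Donsker's theorem, Liapounov's theorem and the Komlós–Major–Tusnády approximation.

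Tao [7] follows the same scheme, and uses lemmas of [1], with the aim of allowing slower rates. The normalizations in the arXiv version contain a factor $k^{k/2}$. This is incompatible with $E\sigma_k^2=\sigma_0^2+\omega k$, which holds for $\gamma=0$ and constant $\sigma_0$, so I compare only with [1]. Related limit theorems for perpetuities [3, Section 3] concern infinite series rather than the joint laws above.

### What is new

The new step is inequality (5) below. It bounds the whole nonlinear part of the fluctuation by a small multiple of the fluctuation itself, for either sign of $\gamma$. The proof therefore needs no expansion of random products, maximal inequality, almost sure limit theorem or invariance principle.

It also weakens the hypotheses. Four moments suffice in every case, and the $\log\log n$ factor and the condition $n\alpha\to\infty$ are not needed. We drop $\sqrt n\,\gamma\to0$ in case $(-)$ and relax $\gamma=O(\alpha)$ in case $(+)$.

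The underlying ideas are classical. Writing GARCH as an autoregression driven by martingale differences goes back to Bollerslev [4]. The sum $L_k$ below is a Hájek projection [6], or equivalently the first-order term of an orthogonal Volterra expansion of the kind used by Giraitis and Surgailis [5]. No result from these papers is used.

## 3. Proof of the theorem

Write $\|\cdot\|$ for the $L^2$ norm. Sums and products over $j<k$ start at $j=0$. Put

$$\rho=1+\gamma,\qquad \eta_j=\frac{\varepsilon_j^2-1}{\sqrt v},\qquad A_j=\beta+\alpha\varepsilon_j^2=\rho+a\eta_j\ge0 .$$

The $\eta_j$ are i.i.d. with mean 0 and variance 1, and $\sigma_{k+1}^2=\omega+A_k\sigma_k^2$.

In all cases $\rho\to1$. Indeed, $|\gamma|^{3/2}=o(\alpha)$ in case $(-)$, while in case $(+)$

$$n\gamma^2=(\sqrt n\,\gamma^2/\alpha)(\sqrt n\,\alpha)\to0 .\tag{3}$$

In asymptotic statements, $k=\lfloor ns\rfloor$ and $l=\lfloor nt\rfloor$ with $0<s\le t\le1$ fixed.

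### Step 1. Linearization

Let $X_0=0$ and $X_{k+1}=1+A_kX_k$. Thus $X_k$ is what $\sigma_k^2/\omega$ would be if $\sigma_0$ were 0. Its mean is $m_k=\sum_{j<k}\rho^j$, and $D_k=X_k-m_k$ satisfies

$$D_0=0,\qquad D_{k+1}=\rho D_k+a\eta_k(m_k+D_k).\tag{4}$$

Iterating (4) gives

$$D_k=L_k+a\sum_{j<k}\rho^{k-1-j}D_j\eta_j,\qquad\text{where}\quad L_k:=a\sum_{j<k}\rho^{k-1-j}m_j\eta_j .$$

Each $D_j$ is a square-integrable function of $\eta_0,\dots,\eta_{j-1}$, and $\eta_j$ is centered and independent of these variables. Hence the products $D_j\eta_j$ are mutually orthogonal. The two terms on the right of (4) are also orthogonal, so $\|D_{j+1}\|\ge\rho\|D_j\|$, and therefore $\rho^{k-j}\|D_j\|\le\|D_k\|$ for $j\le k$. It follows that

$$\boxed{\ \|D_k-L_k\|^2=a^2\sum_{j<k}\rho^{2(k-1-j)}\|D_j\|^2\le\frac{ka^2}{\rho^2}\,\|D_k\|^2.\ }\tag{5}$$

Let $\delta=a\sqrt n/\rho$, which tends to 0. By (5), $\|D_k-L_k\|\le\delta\|L_k\|+\delta\|D_k-L_k\|$. So for large $n$,

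$$\|D_k-L_k\|\le\frac{\delta}{1-\delta}\,\|L_k\|=o(\|L_k\|).\tag{6}$$

### Step 2. The initial value and the centering

We show that

$$\sigma_k^2/\omega-X_k=o_P(b_k),\qquad c_k-m_k=o(b_k).\tag{7}$$

Put $h_k=1+(1+k|\gamma|)e^{k\gamma}$. In cases $(-)$ and $(0)$ we have $h_k\le2$ and $b_k\to\infty$. In case $(+)$ we have $h_k/b_k=O(\sqrt n\,\gamma^2/\alpha)$. So $h_k=o(b_k)$ in every case, and it suffices to bound both differences by the order of $h_k$.

The first difference equals $(\sigma_0^2/\omega)\prod_{j<k}A_j$. The product is nonnegative with mean $\rho^k\le e^{k\gamma}\le h_k$. By Markov's inequality, the difference is $O_P(h_k)$.

The second difference vanishes if $\gamma=0$. Otherwise, $1-\gamma^2\le(1+\gamma)e^{-\gamma}\le1$ and Bernoulli's inequality give

$$1-k\gamma^2\le\rho^ke^{-k\gamma}\le1.\tag{8}$$

Summing the two geometric series, we get

$$c_k-m_k=(e^{k\gamma}-1)\left[\frac1{e^\gamma-1}-\frac1\gamma\right]+\frac{e^{k\gamma}-\rho^k}{\gamma}.$$

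The bracket tends to $-1/2$. By (8), the last term is at most $k|\gamma|e^{k\gamma}$ in absolute value. Hence $c_k-m_k=O(h_k)$, and (7) is proved.

### Step 3. The linear term

We use the following form of the central limit theorem.

> Consider $N$ sums of the form $\sum_{j<n}w_{n,j}\eta_j$ with deterministic weights. If all the weights tend to 0 uniformly and the covariance matrix of the sums converges to $\Sigma$, then the sums converge jointly in law to $\mathcal N(0,\Sigma)$.

This is Lindeberg's theorem with the Cramér–Wold device [2, Theorems 27.2 and 29.4]. Indeed, a fixed linear combination of the sums has weights $w_j$ with $w^*=\max_j|w_j|\to0$ and $\sum_j w_j^2$ convergent. Its Lindeberg sum at level $\theta>0$ is at most $(\sum_j w_j^2)\,E[\eta_0^2;\,w^*|\eta_0|>\theta]$, which tends to 0.

The weights of $L_k$ are explicit:

$$\rho^{k-1-j}m_j=\begin{cases}j,&\gamma=0,\\ (\rho^{k-1}-\rho^{k-1-j})/\gamma,&\gamma\ne0.\end{cases}$$

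**Case $(0)$.** Here

$$\frac{L_k}{b_k}=n^{-3/2}\sum_{j<k}j\,\eta_j .$$

The weights are at most $n^{-1/2}$. The covariance between times $k$ and $l$ is $n^{-3}\sum_{j<k}j^2\to s^3/3$.

**Case $(-)$.** Here

$$\frac{L_k}{b_k}=\sqrt{2|\gamma|}\sum_{j<k}\rho^{k-1-j}\eta_j-\sqrt{2|\gamma|}\,\rho^{k-1}\sum_{j<k}\eta_j .$$

The second term has variance at most $2\rho^{-2}k|\gamma|e^{-2k|\gamma|}\to0$. The first has weights at most $\sqrt{2|\gamma|}\to0$. Since $n\gamma\to-\infty$, its covariance between times $k$ and $l$ is

$$\frac{2}{1+\rho}\,\rho^{\,l-k}(1-\rho^{2k})\to\mathbf 1_{\{s=t\}}.$$

**Case $(+)$.** Here

$$\frac{L_k}{b_k}=\rho^{k-1}e^{-k\gamma}\left(\frac1{\sqrt n}\sum_{j<k}\eta_j-\frac1{\sqrt n}\sum_{j<k}\rho^{-j}\eta_j\right).$$

The prefactor tends to 1 by (3) and (8). The second term in the parentheses has variance at most $n^{-1}\sum_{j\ge0}\rho^{-j}=\rho/(n\gamma)\to0$. The first has weights $n^{-1/2}$, and its covariance between times $k$ and $l$ is $k/n\to s$.

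So in every case $\|L_k\|=O(b_k)$, and $(L_{k_i}/b_{k_i})_{i\le N}$ converges to the Gaussian law in (1).

### Step 4. Conclusion

By (6), (7) and $\|L_k\|=O(b_k)$,

$$\sigma_k^2/\omega-c_k=L_k+o_P(b_k).$$

With Step 3, this proves (1). Since $1\le h_k=o(b_k)$, we may replace $c_k$ by $c_k-1$.

The same estimates give $\sigma_k^2/\omega=m_k+O_P(b_k)$. In cases $(-)$, $(0)$, $(+)$ respectively,

$$\frac{m_k}{g_k}=1-\rho^k,\quad 1,\quad(\rho^k-1)e^{-k\gamma},
\qquad\quad
\frac{b_k}{g_k}=\frac{a\sqrt n}{\sqrt{2n|\gamma|}},\quad\frac nk\,a\sqrt n,\quad a\sqrt n .$$

The first ratio tends to 1, by (3) and (8) in case $(+)$, and the second tends to 0. Thus $\sigma_k^2/(\omega g_k)\to1$ in probability.

Finally, $y_k=\sigma_k\varepsilon_k$. For large $n$ the $k_i$ are distinct, so $(\varepsilon_{k_1},\dots,\varepsilon_{k_N})$ has the law of $(\varepsilon_1,\dots,\varepsilon_N)$. Slutsky's lemma gives (2). ∎

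## Appendix. The additive representation

The proof above does not use the additive representation [1, Proposition 2.1]. Since [1] lists it among its main results, we prove it too. The factorization is that of [1], with a global inequality in place of the expansion of the logarithm. Almost sure limit theorems enter here only because the statement asks for weighted maximal bounds.

Let $k=\lfloor nt\rfloor$ with $0<t\le1$ fixed. Put $\xi_j=\varepsilon_j^2-1$ and $T_j=\sum_{i=1}^j\xi_{k-i}$. Read $\log\log j$ as 1 for $j<4$.

**Proposition.** *If $\sqrt n\,\alpha\to0$ and $\sqrt n\,\gamma\to0$, then*

$$\sigma_k^2=\sigma_0^2e^{k\gamma}\big(1+\alpha T_k+R^{(1)}\big)+\omega\Big[1+\sum_{j=1}^{k-1}e^{j\gamma}\big(1+\alpha T_j+R_j^{(2)}\big)\big(1+R_j^{(3)}\big)\Big],$$

*where, with maxima over $1\le j\le k$,*

$$R^{(1)}=O_P\big(k(\alpha^2+\gamma^2)\big),\qquad \max_j|R_j^{(2)}|=O_P(k\alpha^2),$$

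$$\max_j\frac{|R_j^{(2)}|}{j\log\log j}=O_P(\alpha^2),\qquad \max_j\frac{|R_j^{(3)}|}{j}=O_P(\alpha^2+\gamma^2).$$

*Proof.* Let $u_i=A_{k-i}-1=\gamma+\alpha\xi_{k-i}\ge-1$, and define

$$R_j^{(2)}=e^{\alpha T_j}-1-\alpha T_j,\qquad R_j^{(3)}=\prod_{i=1}^j(1+u_i)e^{-u_i}-1,\qquad R^{(1)}=R_k^{(2)}+e^{\alpha T_k}R_k^{(3)}.$$

Then $P_j:=\prod_{i=1}^jA_{k-i}=e^{j\gamma}e^{\alpha T_j}(1+R_j^{(3)})$. Iterating the recursion gives $\sigma_k^2=\sigma_0^2P_k+\omega(1+\sum_{j=1}^{k-1}P_j)$, which is the stated identity.

Each factor $(1+u_i)e^{-u_i}$ lies in $[0,1]$ and is at least $1-u_i^2$. Since $1-\prod x_i\le\sum(1-x_i)$ for $x_i\in[0,1]$,

$$|R_j^{(3)}|\le\sum_{i=1}^ju_i^2\le2j\gamma^2+2\alpha^2\sum_{i=1}^j\xi_{k-i}^2 .$$

The vector $(\xi_{k-1},\dots,\xi_0)$ has the law of $(\xi_1,\dots,\xi_k)$. So the strong law of large numbers gives the bound on $R^{(3)}$.

Kolmogorov's inequality gives $\max_jT_j^2=O_P(k)$. The law of the iterated logarithm, with the same equality in law, gives $\max_jT_j^2/(j\log\log j)=O_P(1)$. In particular, $\max_j|\alpha T_j|\le1$ with probability tending to 1. On that event $|R_j^{(2)}|\le\alpha^2T_j^2$ for all $j\le k$. This gives both bounds on $R^{(2)}$, and the bound on $R^{(1)}$ follows from its definition. ∎

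## References

1. I. Berkes, L. Horváth and P. Kokoszka, Near-integrated GARCH sequences, *Ann. Appl. Probab.* **15** (2005), 890–913. arXiv:math/0503520.
2. P. Billingsley, *Probability and Measure*, 3rd ed., Wiley, 1995.
3. F. Boenkost and G. Kersting, Haldane's asymptotics for supercritical branching processes in an iid random environment, arXiv:2109.10684.
4. T. Bollerslev, Generalized autoregressive conditional heteroskedasticity, *J. Econometrics* **31** (1986), 307–327.
5. L. Giraitis and D. Surgailis, ARCH-type bilinear models with double long memory, *Stochastic Process. Appl.* **100** (2002), 275–300.
6. J. Hájek, Asymptotic normality of simple linear rank statistics under alternatives, *Ann. Math. Statist.* **39** (1968), 325–346.
7. Y. Tao, Limit theory for moderate deviation from integrated GARCH processes, *Statist. Probab. Lett.* **150** (2019), 126–136. arXiv:1806.01229.
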